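\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ent}{\mathbf{H}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp bounds for growth in solvable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field, let $C\geq 2$, and let $A$ be a finite subset of $\GL_r(K)$ such that $\langle A\rangle$ is solvable and $|A_3|<C|A|$. We prove that $\langle A\rangle$ has normal subgroups $U_R\leq S$, with $U_R$ unipotent and $S/U_R$ nilpotent, such that $U_R\subseteq A_4$ and $A$ meets at most $C^{\frac32 r\log_2 r+O(r)}$ cosets of $S$. Here $A_k$ is the set of words of length at most $k$ in $A\cup A^{-1}$.

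Neither the $4$ nor the $\frac32$ can be lowered, even over prime fields. In the theorems of Gill--Helfgott and of Eberhard--Murphy--Pyber--Szab\'o, both the word length and the exponent are unspecified functions of $r$. We also obtain word length $4$ for arbitrary linear groups.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of matrices that grows slowly under multiplication is close to a finite-by-nilpotent group. Gill and Helfgott \cite{GH} proved this, with polynomial bounds, for a set $A\subseteq\GL_r(\Z/p\Z)$ generating a solvable group. Write
\[A_k=\{x_1\cdots x_k : x_i\in A\cup A^{-1}\cup\{1\}\}.\]
If $|A_3|<C|A|$, their theorem gives normal subgroups $U_R\leq S$ of $\langle A\rangle$ such that $S/U_R$ is nilpotent, $U_R$ is unipotent and lies in $A_k$ with $k=O_r(1)$, and $A$ meets $C^{O_r(1)}$ cosets of $S$. Eberhard, Murphy, Pyber and Szab\'o \cite{EMPS} have since proved a theorem of the same shape over all fields.

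These statements leave two functions of $r$ undetermined: the word length $k$ and the exponent of $C$. We find the first exactly and the second asymptotically.

\begin{thm}\label{t:main}
Let $K$ be any field, and let $A$ be a finite subset of $\GL_r(K)$ that generates a solvable group. For every $C\geq 2$, either
\begin{enumerate}
\item $|A_3|\geq C|A|$, or else
\item there are normal subgroups $U_R\leq S$ of $\langle A\rangle$ such that
\begin{itemize}
\item $U_R$ is unipotent, and $S/U_R$ is nilpotent of class at most $\max(1,r-1)$,
\item $A_4$ contains $U_R$, and $A_3$ contains a coset of $U_R$,
\item $A$ meets at most $C^{\frac32 r\log_2 r+cr}$ cosets of $S$.
\end{itemize}
\end{enumerate}
Here $c$ is an absolute constant.
\end{thm}

The last item implies that $|A_2\cap S|\geq C^{-\frac32 r\log_2 r-cr}|A|$. The proof gives $c=20000$, with no attempt at economy. Some restriction such as $C\geq2$ is needed, as one sees by taking $A$ to be a copy of $\Sym(3)$ in $\GL_2(\Z/5\Z)$.

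\subsection{Two complements}

The word lengths $3$ and $4$ do not depend on solvability.

\begin{thm}\label{t:general}
Let $K$ be any field, and let $A$ be a finite subset of $\GL_r(K)$. For every $C\geq2$, either
\begin{enumerate}
\item $|A_3|\geq C|A|$, or else
\item there are normal subgroups $H_1\leq H_2$ of $\langle A\rangle$ such that
\begin{itemize}
\item $H_2/H_1$ is nilpotent of class at most $\max(1,r-1)$,
\item $A_4$ contains $H_1$, and $A_3$ contains a coset of $H_1$,
\item $A$ meets at most $C^{O_r(1)}$ cosets of $H_2$.
\end{itemize}
\end{enumerate}
\end{thm}

The numbers $\frac32$, $3$ and $4$ in Thm.~\ref{t:main} are all best possible, already in the setting of \cite{GH}.

\begin{thm}\label{t:sharp}\leavevmode
\begin{enumerate}
\item Let $n,k\geq1$ and $\theta<\frac32n\log_2n-9n$. There are arbitrarily large $C$ for which one can find a prime $p$ and a set $A\subseteq\GL_{n+1}(\Z/p\Z)$, with $\langle A\rangle$ solvable and $|A_3|<C|A|$, having the following property. If $H\leq S$ are normal in $\langle A\rangle$, $S/H$ is nilpotent and $H\subseteq A_k$, then $A$ meets more than $C^\theta$ cosets of $S$.

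If $\langle A\rangle$ is not required to be solvable, the same holds for all $\theta<\frac12n(n-1)$.
\item For every $\theta$ there are a prime $p$ and a set $A\subseteq\GL_2(\Z/p\Z)$, with $\langle A\rangle$ solvable and $|A_3|<40|A|$, having the following property. If $H\unlhd S\leq\langle A\rangle$, $S/H$ is nilpotent and $A$ meets at most $40^\theta$ left cosets of $S$, then $A_3$ does not contain $H$, and $A_2$ contains no coset of $H$.
\end{enumerate}
\end{thm}

Thus the optimal exponent in the Gill--Helfgott theorem, with its conclusion expressed as a number of cosets, is $\frac32r\log_2r+O(r)$. This remains so however large a word length is allowed.

\subsection{Methods and structure of the paper}

It is enough to work over finite fields. The group $\langle A\rangle$ then has a triangular normal subgroup of index at most $9^r$. By a \emph{root} we mean a ratio of two diagonal entries of this subgroup. We look for a normal subgroup $S$ on which every root either is trivial or takes at least $C^{\lambda_0}$ values on $A_2\cap S$. The group $U_R$ will be the last term of the lower central series of $S$.

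After the preliminaries in \S\ref{s:additive} and \S\ref{s:solvable}, we show in \S\ref{s:large} that an \emph{absolute} constant $\lambda_0$ forces $U_R\subseteq A_4$. The proof is an induction on the order of the group. Each step produces $U_R$ by words of length less than $200$, and a quasirandomness estimate then brings the length back to $4$. The number of steps is therefore irrelevant.

The main term of the exponent is the price of making $S$ normal. If a root takes few values, we must pass to the kernel of all its conjugates, and these may take many more values. In \S\ref{s:small} we remove roots greedily, accepting those whose conditional entropy is at most a threshold $\lambda$. As $\lambda$ varies, a given element of $A$ preserves the outcome for all $\lambda$ outside a set of measure $1$. In \S\ref{s:perm} we prove that every generating set of a solvable transitive group of degree $n$ contains at most $\frac32\log_2n$ elements that already generate a transitive group. Together these facts show that the roots cost $\frac32\log_2r+O(1)$ each, on average.

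Thm.~\ref{t:main} is assembled in \S\ref{s:proof}. Thms.~\ref{t:general} and \ref{t:sharp} are proved in \S\ref{s:general} and \S\ref{s:sharp}. The proof of Thm.~\ref{t:main} uses neither the main theorems of \cite{GH,EMPS} nor the classification of finite simple groups.

\subsection{Generalizations}

We do not determine the term $O(r)$ in the optimal exponent. Nor do we determine the order of the exponent in Thm.~\ref{t:general}. It is at least $\frac12(r-1)(r-2)$ by Thm.~\ref{t:sharp}, but our upper bound is inherited from \cite{EMPS} and is not explicit.

\subsection{Relation to the previous literature}

Polynomial bounds for growth in linear groups begin with Helfgott \cite{H2,H3}. Solvable groups over $\mathbb{C}$ were treated by Breuillard and Green \cite{BG}, and simple groups of bounded rank by Breuillard, Green and Tao \cite{BGT1} and by Pyber and Szab\'o \cite{PS}.

The closest results to ours are \cite[Thms.~1 and 2]{GH} and \cite[Thm.~1.2]{EMPS}. The latter is Thm.~\ref{t:general} with $A_{O_r(1)}$ in place of $A_4$; it finds in $A_3$ a coset of the perfect core of $H_1$ only. We take three ideas from \cite{EMPS}: the reduction to finite fields, the aim of reaching a subgroup with no small roots, and the comparison of $\langle A_2\cap S\rangle$ with $\langle A_4\cap S\rangle$ as a source of normality. The lower bound for the exponent recorded in \cite[\S3.1]{EMPS} has order $\log r$, and comes from examples of Breuillard--Tointon \cite{BT} and Eberhard \cite{Eb}.

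For approximate subgroups of arbitrary groups, Breuillard, Green and Tao \cite{BGT2} obtain word length $4$, with no explicit bound on the number of cosets. Quasi-polynomial bounds have been announced by Jing and Tran \cite{JT}, who also report independent work of Gupta. In that generality one can have neither polynomial bounds nor normality in $\langle A\rangle$; see \cite[\S3]{EMPS}.

\section{Background from additive combinatorics}\label{s:additive}

From now on $C\geq2$. We call a set \emph{symmetric} if it is closed under inversion and contains $1$, so that $A_k=A^k$. It has \emph{tripling at most $C$} if $|A^3|\leq C|A|$. For a subgroup $H$, we write $[A:H]$ for the number of left cosets of $H$ that meet $A$.

\subsection{Growth in subgroups and quotients}

The following is standard; compare \cite[\S2]{GH} and \cite[\S4]{EMPS}.

\begin{lem}\label{l:growth}
Let $A$ be a finite symmetric subset of a group $G$, with tripling at most $C$, and let $H\leq G$. For $k\geq1$,
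\[|A^k|\leq C^k|A|,\qquad |A^k\cap H|\leq C^k|A^2\cap H|,\qquad [A^k:H]\leq C^k[A:H].\]
Moreover $[A:H]\,|A^2\cap H|\leq C|A|$.
\end{lem}
\begin{proof}
Ruzsa's triangle inequality gives $|A^k|\leq C^{k-2}|A|$ for $k\geq3$. Combine this with $[X:H]\,|Y\cap H|\leq|XY|$, valid for all finite sets $X,Y$, and with the pigeonhole bound $|A|\leq[A:H]\,|A^2\cap H|$.
\end{proof}

\subsection{Pivoting}

We need the pivoting argument of \cite{GK}, \cite[\S3]{H3} and \cite[\S2.2]{GH} only in a field, where it is short.

\begin{lem}\label{l:pivot}
Let $F$ be a finite field. Let $X\subseteq F^*$ generate $F$ as a ring, with $1\in X$ and $|X|\geq2$. Let $W=-W$ be a subset of $F$ containing $0$ and a non-zero element. Then the set of sums of six elements of $XXW$ has more than $\frac12\min(|X||W|,|F|)$ elements.
\end{lem}
\begin{proof}
Put $N=|X||W|$. Let $Q$ be the set of quotients $(w_1-w_2)/(x_1-x_2)$ with $w_i\in W$, $x_i\in X$, $x_1\neq x_2$. We claim that $|W+\xi X|>\frac12\min(N,|F|)$ for some $\xi\in XQ+W$.

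If $\xi\notin Q$, then $|W+\xi X|=N$. So suppose that $XQ+W\subseteq Q$. The additive periods of $Q$ then form an ideal containing $W$, whence $Q=F$. On averaging over $\xi\in F$, we find a $\xi$ for which $w+\xi x=w'+\xi x'$ has fewer than $N+N^2/|F|$ solutions with $w,w'\in W$ and $x,x'\in X$. The claim follows by Cauchy--Schwarz.

Write $\xi=x(w_1-w_2)/(x_1-x_2)+w$. Every element of $(x_1-x_2)(W+\xi X)$ is a sum of six elements of $XXW$.
\end{proof}

\subsection{Quasirandomness}

The next result is a relative form of the argument of Gowers \cite{Go}, as applied by Nikolov and Pyber \cite{NP}. It allows $H$ to have characters of small degree, provided that they have many conjugates.

\begin{prop}\label{p:quasi}
Let $A$ be a symmetric subset of a finite group $G$, with tripling at most $C$. Let $H\unlhd G$ satisfy $|AH|\leq M|A|$. For an irreducible character $\sigma$ of $H$, let $o(\sigma)$ be the number of its conjugates $g\sigma$ with $g\in A^2$. Suppose that
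\[\sigma(1)\,o(\sigma)\geq MC^9\qquad\text{for all }\sigma\neq1.\]
Then $A^3$ contains a coset of $H$, and $A^4$ contains $H$.
\end{prop}
\begin{proof}
Let $\rho$ be a unitary representation of $G$ with no non-zero $H$-fixed vector. Let $u,v$ be unit vectors, with $H$-isotypic components $u_\sigma,v_\sigma$. By Schur orthogonality, for every $g\in G$,
\[\frac1{|H|}\sum_{h\in H}|\langle\rho(gh)u,v\rangle|^2\leq\sum_{\sigma\neq1}\frac{\|u_\sigma\|^2\|v_{g\sigma}\|^2}{\sigma(1)}.\]
Fix $\sigma$, and let $s$ be the number of elements of $A^2H/H$ that fix it. As $gH$ runs over $AH/H$, the character $g\sigma$ takes each value at most $s$ times. Also $s\,o(\sigma)\leq[A^4:H]\leq C^4[A:H]$. Hence
\[\sum_{g\in AH}|\langle\rho(g)u,v\rangle|^2\leq C^4|AH|\sum_{\sigma\neq1}\frac{\|u_\sigma\|^2}{\sigma(1)o(\sigma)}\leq C^{-5}|A|.\]
By Cauchy--Schwarz, $\sum_{a\in A}\rho(a)$ has norm at most $\epsilon|A|$, where $\epsilon=C^{-5/2}$. Note that $2\epsilon<1/C$.

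Write the indicator function of $A$ as $f=f_0+f_1$, where $f_0$ is constant and $f_1$ has sum zero on each coset of $H$. Apply the above to the action of $G$ on functions with sum zero on each coset. We get
\[\|f*f*f_1\|_\infty\leq\|f\|_2\,\|f*f_1\|_2\leq\epsilon|A|^2.\]
Since $f*f*f_0$ is constant on cosets, $f^{*3}$ varies by less than $|A|^2/C$ on each coset, and $f^{*4}$ varies by less than $|A|^3/C$. On the other hand,
\[\max f^{*3}\geq\frac{|A|^3}{|A^3|}\geq\frac{|A|^2}{C},\qquad f^{*4}(1)=\|f*f\|_2^2\geq\frac{|A|^4}{|A^2|}\geq\frac{|A|^3}{C}.\]
So $f^{*3}$ is positive on some coset of $H$, and $f^{*4}$ is positive on $H$.
\end{proof}

\section{Background on solvable groups}\label{s:solvable}

Fix a prime $p$. We use the basic facts on the action of a $p'$-group $T$ on a finite $p$-group $X$ \cite[\S\S18, 24]{As}. Namely, $X=[X,T]C_X(T)$, the product being direct if $X$ is abelian; $[[X,T],T]=[X,T]$; and fixed points in a quotient lift to fixed points in $X$. We write $\gamma_\infty(S)$ for the last term of the lower central series of a finite group $S$.

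\subsection{Triangular groups}

Call a finite group $S$ \emph{triangular} if it has a normal Sylow $p$-subgroup $U$ with $S/U$ abelian. Then $S=U\rtimes T$ for an abelian $p'$-group $T$.

\begin{lem}\label{l:malcev}
Let $K$ be a finite field of characteristic $p$, and let $G\leq\GL_r(K)$ be solvable. Then $G$ has a triangular normal subgroup $G_0\geq O_p(G)$ of index at most $9^r$. Over $\Kbar$, the group $G_0$ is conjugate to a group of upper-triangular matrices.
\end{lem}
\begin{proof}
The group $G/O_p(G)$ acts faithfully on the direct sum of the composition factors of $\Kbar^r$. By the Fong--Swan theorem \cite[Thm.~38]{Se}, the Brauer character of this module is the restriction of a complex character of degree $r$. The kernel of that character contains no non-trivial $p'$-element, and so it is trivial.

Dornhoff \cite{Do} proved that a finite solvable subgroup of $\GL_r(\mathbb{C})$ has an abelian normal subgroup of index at most $2^{4r/3-1}3^{10r/9-1/3}$, which is less than $9^r$. Such a subgroup of $G/O_p(G)$ has order prime to $p$. Let $G_0$ be its preimage. Every irreducible $\Kbar G_0$-module is trivial on $O_p(G)$, hence one-dimensional.
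\end{proof}

\begin{lem}\label{l:triangular}
Let $S=U\rtimes T$ be triangular, and put $R=\gamma_\infty(S)$.
\begin{enumerate}
\item $R=[U,T]=[R,T]$, and no chief factor of $S$ between $[R,R]$ and $R$ is central.
\item The chief factors of order prime to $p$ are central. Every other chief factor is the additive group of a finite field, on which $U$ acts trivially and $S$ acts by scalars that generate the field.
\item Suppose that $S\leq\GL_r(\Kbar)$ is upper-triangular, with diagonal entries $\omega_1,\dots,\omega_r$, where $K$ has characteristic $p$. Then the centralizer of a non-central chief factor is the kernel of some root $\omega_i/\omega_j$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $S/[U,T]$ is nilpotent, so (a) follows from the facts on coprime action. The normal $p$-subgroup $U$ acts trivially on every irreducible module in characteristic $p$, so (b) follows from Schur's lemma.

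For (c), recall that the unitriangular group has a series, invariant under all upper-triangular matrices, whose factors are copies of $\Kbar$ acted on through roots. Intersect this series with $U$ and refine it to a chief series. Each factor is a vector space over the field generated by the values of some root, and $S$ acts on it through that root.
\end{proof}

\subsection{Ample sets}

A subset $B$ of a triangular group $S$ is \emph{$D$-ample in $S$} if it induces at least $D$ distinct automorphisms on every non-central chief factor of $S$. This property passes to quotients of $S$. It also passes to subgroups containing $B$, because distinct scalars remain distinct on every non-zero invariant section of a field.

\begin{lem}\label{l:characters}
Let $B$ be $D$-ample in $S$. Then every non-trivial irreducible character $\sigma$ of $R=\gamma_\infty(S)$ has at least $D/\sigma(1)^2$ conjugates under $B$.
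\end{lem}
\begin{proof}
First let $\sigma$ be linear. It generates an $S$-submodule of the dual of $R/[R,R]$, and has non-zero image in an irreducible quotient of that submodule. By Lem.~\ref{l:triangular}, this quotient is dual to a non-central chief factor. So $B$ acts on it by at least $D$ distinct scalars, and $\sigma$ has at least $D$ conjugates.

In general, let $\Psi(\sigma)$ be the set of linear characters $\psi$ with $\psi\sigma=\sigma$. Each is a constituent of $\sigma\overline\sigma$, so $|\Psi(\sigma)|\leq\sigma(1)^2$. A non-linear irreducible character of a $p$-group is induced from a normal subgroup of index $p$; thus, if $\sigma(1)>1$, there is a non-trivial $\psi\in\Psi(\sigma)$. The conjugates $b\psi$ with $b\in B$ number at least $D$, and $b\psi\in\Psi(b\sigma)$.
\end{proof}

\begin{cor}\label{c:reset}
Let $A$ be a symmetric subset of a finite group $G$, with tripling at most $C$. Let $S\unlhd G$ be triangular, and put $R=\gamma_\infty(S)$. Suppose that $|AR|\leq M|A|$ and that $A^2\cap S$ is $M^2C^{18}$-ample in $S$. Then $A^3$ contains a coset of $R$, and $A^4$ contains $R$.
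\end{cor}
\begin{proof}
By Lem.~\ref{l:characters}, $\sigma(1)o(\sigma)\geq(\sigma(1)^2o(\sigma))^{1/2}\geq MC^9$ for all $\sigma\neq1$. Apply Prop.~\ref{p:quasi}.
\end{proof}

\section{Growth when all roots are large}\label{s:large}

Nothing in this section depends on a dimension. We begin with a set that generates a triangular group.

\begin{prop}\label{p:generated}
Let $E$ be a symmetric generating set of a triangular group $L$. Suppose that $E$ is $C^{500}$-ample in $L$, and that its image in every quotient of $L$ has tripling at most $C$. Then $\gamma_\infty(L)\subseteq E^4$.
\end{prop}
\begin{proof}
Write $L=U\rtimes T$ and $R=\gamma_\infty(L)$, and assume that $R\neq1$. The hypotheses pass to quotients. By induction on $|L|$,
\begin{equation}\label{e:induction}
R\subseteq E^4N\qquad\text{whenever }1\neq N\unlhd L.
\end{equation}
It suffices to prove that $R\subseteq E^{196}$, since Cor.~\ref{c:reset} then applies with $M=C^{197}$. Let $V=R\cap Z(U)$, a non-trivial normal subgroup of $L$.

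\emph{Case 1: $T$ centralizes $V$.} Then $V$ is central in $L$, and $R$ is non-abelian by Lem.~\ref{l:triangular}(a). Choose normal subgroups $Y_1,Y_2$ of $L$ inside $R$ such that $[Y_1,Y_2]\neq1$ and $|Y_1||Y_2|$ is minimal. Since $[Y_i,U]<Y_i$, the three subgroups lemma shows that $[Y_1,Y_2]\leq V$.

Thus there are $x,y\in R$ whose commutator generates a non-trivial central subgroup $Z$ of $L$. The elements of $Z$ are the commutators $[x^i,y]$. By \eqref{e:induction}, both $x^i$ and $y$ lie in $E^4Z$. Hence $Z\subseteq E^{16}$ and $R\subseteq E^{20}$.

\emph{Case 2: $T$ does not centralize $V$.} Let $Z$ be a minimal normal subgroup of $L$ inside $[V,T]$. It is not central. We claim that
\begin{equation}\label{e:seed}
E^{12}\cap Z\neq\{1\}.
\end{equation}

Suppose not, and put $N=E^4\cap R$. By \eqref{e:induction}, $R=NZ$. A product of two elements of $N$, or a conjugate of one by an element of $E$, therefore differs from an element of $N$ by an element of $E^{12}\cap Z$. So $N$ is a normal subgroup of $L$. If $N\neq1$, then $R\subseteq E^8$ by \eqref{e:induction}, contrary to our supposition. Hence $R=Z$ and $U=ZC_U(T)$.

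If $C_U(T)=1$, then $L/Z$ is abelian while $L$ is not, so two elements of $E$ have a non-trivial commutator in $Z$. This is a contradiction. If $C_U(T)\neq1$, then its centre $N'$ is a non-trivial central subgroup of $L$, and $Z\subseteq E^4N'$. Choose $z\in Z$ and $e\in E$ that do not commute. Then $1\neq[e,z]\in E^{10}\cap Z$, again a contradiction. This proves \eqref{e:seed}.

Identify $Z$ with a field as in Lem.~\ref{l:triangular}(b). Apply Lem.~\ref{l:pivot} to $W=E^{12}\cap Z$ and the set $X$ of scalars induced by $E$. As $XXW\subseteq E^{16}$, we obtain
\[|E^{96}\cap Z|>\tfrac12\min(C^{500}|W|,|Z|).\]
By Lem.~\ref{l:growth}, the left side is at most $C^{96}|W|$. It must therefore exceed $|Z|/2$. Hence $Z\subseteq E^{192}$, and $R\subseteq E^{196}$ by \eqref{e:induction}.
\end{proof}

In the next result, $A^2\cap S$ need not generate $S$, and the index of $S$ is unrestricted.

\begin{prop}\label{p:capture}
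Let $A$ be a symmetric generating set of a finite group $G$, with tripling at most $C$. Let $S\unlhd G$ be triangular, and suppose that $A^2\cap S$ is $C^{18000}$-ample in $S$. Then $A^3$ contains a coset of $\gamma_\infty(S)$, and $A^4$ contains $\gamma_\infty(S)$.
\end{prop}
\begin{proof}
Put
\[B=A^2\cap S,\quad E=A^4\cap S,\quad L_0=\langle B\rangle,\quad L_1=\langle E\rangle,\quad R=\gamma_\infty(L_1).\]
By Lem.~\ref{l:growth}, $E$ has tripling at most $C^{12}$, and its homomorphic images have tripling at most $C^{36}$. Prop.~\ref{p:generated} gives $R\subseteq E^4$. Now $B$ has tripling at most $C^6$, and $|BR|\leq|A^{18}\cap S|\leq C^{18}|B|$. By Cor.~\ref{c:reset}, applied to $B$ in the group $L_1$,
\[R\subseteq B^4\subseteq L_0\cap A^8.\]
We shall show that $R=\gamma_\infty(S)$. A last application of Cor.~\ref{c:reset}, to $A$ with $M=C^9$, will then finish the proof.

Let $U$ be the Sylow $p$-subgroup of $S$. Choose Hall $p'$-subgroups $T_0\leq T_1\leq T$ of $L_0$, $L_1$ and $S$. By ampleness, $T_0$ and $T$ have the same fixed points on each chief factor of $S$ in $U$. Since fixed points lift,
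\begin{equation}\label{e:centralizer}
C_U(T_0)=C_U(T_1)=C_U(T).
\end{equation}
Thus $R=[R,T_0]C_R(T_1)$, and so $R=[R,T_1]\leq[R,T_0]$. As $R\leq L_0$, it follows that $R=\gamma_\infty(L_0)$. For $a\in A$ we have $L_0^a\leq L_1$, whence $R^a\leq R$. Therefore $R$ is normal in $G$.

We now work modulo $R$; the equalities \eqref{e:centralizer} persist. The group $L_1$ is nilpotent, so $T_0^a\leq T_1\leq T$ for all $a\in A$. Since $C_S(T)=C_S(T_0)$, we get
\[C_S(T)^a=C_S(T_0^a)\geq C_S(T).\]
Hence $C_S(T)=T\times C_U(T)$ is normal in $G$, and so is its characteristic subgroup $T$. Thus $S$ is nilpotent modulo $R$, as required.
\end{proof}

\section{Transitive subsets of generating sets}\label{s:perm}

In this section $\lg$ means $\log_2$. The constant $\frac32$ in Thm.~\ref{t:main} comes from the following result. We state it for families of subgroups because the induction requires this.

\begin{prop}\label{p:transitive}
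Let $W$ be a solvable transitive permutation group of degree $n$, generated by a family $\mathcal{H}$ of subgroups. Then some subfamily of $\mathcal{H}$ with at most $\frac32\lg n$ members generates a transitive group.
\end{prop}

For a finite solvable group $X$, let $\mu(X)$ be the least integer such that every generating family of subgroups has a generating subfamily of at most that size. Factoring out a normal subgroup contained in the Frattini subgroup $\Phi(X)$ does not change $\mu$. Also, for $N\unlhd X$,
\begin{equation}\label{e:mu}
\mu(X)\leq\mu(X/N)+(\text{number of chief factors of $X$ in $N$}).
\end{equation}
Indeed, we may suppose that $N$ is minimal normal, and then every proper supplement to $N$ is a maximal subgroup. In particular $\mu(X)\leq\lg|X|$.

By the theorem of P\'alfy \cite{Pa} and Wolf \cite{Wo}, a solvable group acting faithfully and irreducibly on a finite vector space $V$ has order at most $24^{-1/3}|V|^{9/4}$. So, if $X$ acts faithfully on a direct sum $V$ of $s$ finite irreducible modules,
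\begin{equation}\label{e:pw}
\lg|X|\leq2.25\lg|V|-1.52s.
\end{equation}

A primitive solvable permutation group has the form $W=V\rtimes W_0$, acting affinely on a vector space $V$ over some $\Z/p\Z$, with $W_0\leq\GL(V)$ irreducible. We treat these groups first, in two lemmas.

\begin{lem}\label{l:primitive}
If $W_0$ is primitive as a linear group, then $\mu(W)\leq\frac32\lg|V|$.
\end{lem}
\begin{proof}
We use the structure theorem for primitive solvable linear groups, in the form given in \cite[Thm.~2.1]{YVV}. It provides normal subgroups $Y\leq F\leq N$ of $W_0$, a power $q=p^a$ and an integer $e\geq1$ such that:
\begin{itemize}
\item $Y$ is cyclic of order dividing $q-1$, $|W_0:N|$ divides $a$, and $|V|\geq q^e$;
\item $F=EY$, where $E\unlhd W_0$ is a direct product of extraspecial groups, $E\cap Y=Z(E)$ and $|F:Y|=e^2$;
\item $F/Y$ is a direct sum of irreducible $W_0$-modules, and $N/F$ acts faithfully on it.
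\end{itemize}
Let $\alpha$ be the number of prime factors of $a$, with multiplicity. Let $\beta$ be the number of distinct prime factors of $q-1$, and let $\nu$ be the number of chief factors of $W_0$ between $Y$ and $N$. Since $\Phi(Y)\leq\Phi(W_0)$, \eqref{e:mu} gives
\[\mu(W)\leq1+\alpha+\beta+\nu.\]

We have $1+\alpha+\beta\leq\frac32\lg q$. Indeed $\beta\leq\lg q$, and $1+\alpha\leq\frac12\lg q$ unless $q=2,3,4,8,9$ or $16$; in those cases $1+\alpha+\beta=1,2,3,3,3$ or $5$ respectively. If $e=1$, then $\nu=0$ and we are done.

Let $e\geq2$, so that $q\geq3$. By Clifford's theorem, $F/Y$ is a direct sum of $s\geq1$ irreducible $N$-modules. By \eqref{e:pw},
\[\nu\leq s+\lg|N:F|\leq4.5\lg e-0.52.\]
As $\nu$ is an integer, this gives $\nu\leq3(e-1)$. If $q\geq4$, then $\nu\leq\frac32(e-1)\lg q$, which suffices. If $q=3$, then $a=1$, $e$ is a power of $2$, and $Y=\Phi(E)\leq\Phi(W_0)$. In that case
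\[\mu(W)\leq1+\nu\leq\lfloor4.5\lg e+0.48\rfloor\leq\tfrac32e\lg3.\qedhere\]
\end{proof}

\begin{lem}\label{l:imprimitive}
If $W_0$ is imprimitive as a linear group, then Prop.~\ref{p:transitive} holds for $W$.
\end{lem}
\begin{proof}
Write $V=V_1\oplus\dots\oplus V_t$ with $t\geq2$, where $W_0$ permutes the summands primitively. Put $q=|V_1|$. Let $B=V\rtimes B_0$ be the kernel of the action on the set of summands. Then $\mu(W/B)\leq t-1$. This is clear for $t\leq3$; for $t\geq4$, \eqref{e:mu} and \eqref{e:pw} give $\mu(W/B)\leq2.25\lg t-0.52<t$.

If $B_0=1$, then $\mu(W)\leq t\leq\lg|V|$. So assume that $B_0\neq1$. Let $B_1$ be the linear group induced by $B_0$ on $V_1$. By Clifford's theorem, $V_1$ is a direct sum of $s$ non-trivial irreducible $B_1$-modules, for some $s$. Each has order at least $3$, so $s\leq0.631\lg q$. We choose members of $\mathcal{H}$ in three steps.

\emph{Step 1.} Choose at most $t-1$ members generating a group $W'$ with $W'B=W$. For $H\in\mathcal{H}$ put $B_H=B\cap\langle W',H\rangle$. Each $B_H$ is normalized by $W'$, contains $B\cap W'$, and satisfies $B_HW'\supseteq H$. Hence the groups $B_H$ generate $B$.

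\emph{Step 2.} Add at most $\mu(B_1)$ members, so that the resulting group $W''$ has the property that $B''=B\cap W''$ induces $B_1$ on $V_1$. By conjugation, $B''$ and $B$ induce the same linear group on every $V_i$. So $V$ has length $ts$ as a $B''$-module.

Let $Q$ be the last non-trivial term of the derived series of $B_0$. It is an abelian normal subgroup of $W_0$, hence a $p'$-group fixing no non-zero vector. The corresponding term of the derived series of the linear part of $B''$ lies in $Q$, and induces the same group as $Q$ on each $V_i$. So it too fixes no non-zero vector.

\emph{Step 3.} Let $W''\leq X\leq W$. Put $V_X=X\cap V$, and let $X_0\cong X/V_X$ be the linear part of $X$. It acts affinely on $V/V_X$. Its normal $p'$-subgroup $X_0\cap Q$ has a fixed point there, by averaging, and only one, by Step 2. Thus $X$ preserves exactly one coset of $V_X$.

If $V_X\neq V$, some member of $\mathcal{H}$ does not preserve this coset, and adjoining it to $X$ must enlarge $V_X$. Since $V_X$ is always a $B''$-submodule, at most $ts$ further members produce a group containing $V$. This group is transitive.

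By \eqref{e:pw}, the number of members used is at most
\[\begin{aligned}t-1+\mu(B_1)+ts&\leq t-1+2.25\lg q+(t-1.52)s\\&\leq t-1+(1.291+0.631t)\lg q.\end{aligned}\]
This is at most $\frac32t\lg q$ provided that $t-1\leq(0.869t-1.291)\lg q$. As $q\geq3$, that holds for $t\geq3$, and also for $t=2$ and $q\geq5$. If $t=2$ and $q=3$ or $4$, then $s=1$ and $|B_1|\leq2$ or $6$. We then use at most $4$ or $5$ members respectively, which is less than $3\lg q$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:transitive}]
We use induction on $n$. By the two lemmas, we may assume that $W$ preserves a system of $a$ blocks of size $b$, with $a,b<n$. Choose at most $\frac32\lg a$ members generating a group $W'$ that is transitive on the blocks.

Fix a block $\Delta$. For $H\in\mathcal{H}$ let $W_H$ be its stabilizer in $\langle W',H\rangle$, so that $\langle W',H\rangle=W'W_H$. Suppose that a non-empty set $\Delta'\subseteq\Delta$ is invariant under every $W_H$. Then $W'\Delta'$ is invariant under every $H$, and meets $\Delta$ in $\Delta'$. Hence $\Delta'=\Delta$.

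The groups $W_H$ therefore generate a group transitive on $\Delta$. By induction, at most $\frac32\lg b$ of them do so. The corresponding members of $\mathcal{H}$, together with $W'$, generate a transitive group.
\end{proof}

\section{Removing the small roots}\label{s:small}

Our aim in this section is to construct the subgroup $S$.

\begin{prop}\label{p:subgroup}
Let $K$ be a finite field and let $\lambda_0\geq0$. Let $A\subseteq\GL_r(K)$ be symmetric, with tripling at most $C$, and suppose that $G=\langle A\rangle$ is solvable. Then there is a triangular subgroup $S\unlhd G$ such that $A^2\cap S$ is $C^{\lambda_0}$-ample in $S$ and
\[[A:S]\leq9^r\,C^{1+(r-1)(\lambda_0+2+\frac32\log_2r)}.\]
\end{prop}

\subsection{Partitions and entropy}

Let $G_0$ be given by Lem.~\ref{l:malcev}. Let $\Omega$ be the set of characters $G_0\to\Kbar^*$ that occur as composition factors of $\Kbar^r$. Then $|\Omega|\leq r$, and $G$ acts on $\Omega$ by $(g\omega)(x)=\omega(g^{-1}xg)$.

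For partitions of $\Omega$, write $P\leq P'$ if $P$ refines $P'$, write $\vee$ for the join, and write $|P|$ for the number of blocks. An \emph{edge} is an ordered pair $e=(\omega,\omega')$ of distinct points. In joins and inequalities it stands for the partition whose only non-trivial block is $\{\omega,\omega'\}$. Put
\[G_P=\{x\in G_0:\omega(x)=\omega'(x)\text{ whenever }(\omega,\omega')\leq P\}.\]
These groups are normal in $G_0$, and they satisfy $G_{P\vee P'}=G_P\cap G_{P'}$ and $gG_Pg^{-1}=G_{gP}$.

For a function $f$ on partitions, put $f(e\mid P)=f(P\vee e)-f(P)$. Call $f$ \emph{submodular} if, for every edge $e$, the quantity $f(e\mid P)$ is non-negative and non-increasing in $P$.

Let $\Ent$ denote Shannon entropy \emph{to base $C$}; see \cite{Ta} for its basic properties and their use with product sets. Let $X$ be uniformly distributed on $A$. Fix coset representatives for $G_0$, and write $X=\xi Y$, where $\xi$ is a representative and $Y\in G_0$. Define
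\[h(P)=\Ent(YG_P\mid\xi)=\Ent(XG_P)-\Ent(\xi).\]
Since conditioning cannot increase entropy, $h$ is submodular. The next lemma says that it is almost invariant under $A$.

\begin{lem}\label{l:entropy}
For each $a\in A$ there is a submodular function $h_a$ such that $h_a(P)-h(P)$ and $h_a(P)-h(a^{-1}P)$ are both non-decreasing in $P$, and $0\leq h_a-h\leq1$.
\end{lem}
\begin{proof}
Let $X'=\xi'Y'$ be an independent copy of $X$. Put
\[Z=Y\,a(Y')^{-1}a^{-1}\in G_0,\qquad h_a(P)=\Ent(ZG_P\mid\xi,\xi').\]
This function is submodular. If $N'\leq N$ are normal subgroups of $G_0$, conditioning on $X'$ gives
\begin{equation}\label{e:increment}
\Ent(ZN'\mid ZN,\xi,\xi')\geq\Ent(YN'\mid YN,\xi).
\end{equation}
So $h_a-h$ is non-decreasing; it vanishes at the partition into singletons. Conditioning on $X$ instead shows that $h_a(P)-h(a^{-1}P)$ is non-decreasing.

Taking $N'=1$ and $N=G_P$ in \eqref{e:increment}, we get
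\[h_a(P)-h(P)\leq\Ent(Z\mid\xi,\xi')-\Ent(Y\mid\xi).\]
Here $\Ent(Y\mid\xi)=\log_C|A|-\Ent(\xi)$. Now $Z'=Xa(X')^{-1}=\xi Za(\xi')^{-1}$ lies in $A^3$. The coset $Z'G_0$ is determined by $(\xi,\xi')$ and has entropy at least $\Ent(\xi)$. Hence
\[\Ent(Z\mid\xi,\xi')=\Ent(Z'\mid\xi,\xi')\leq\Ent(Z'\mid Z'G_0)\leq\log_C|A^3|-\Ent(\xi).\]
It follows that $h_a-h\leq1$.
\end{proof}

\subsection{One orbit of roots}

Fix a $G$-invariant partition $P_0$ and a $G$-orbit $O$ of edges $e\not\leq P_0$. Let $P_*$ be the join of $P_0$ with all the edges in $O$.

Let $f$ be submodular and let $\lambda\geq0$. Call a partition $P\geq P_0$ \emph{$(f,\lambda)$-closed} if $f(e\mid P)>\lambda$ for every $e\in O$ with $e\not\leq P$. Starting from $P_0$, keep adjoining edges of $O$ that violate this condition until none is left. By submodularity, the process stays below every $(f,\lambda)$-closed partition. It therefore ends at the least one, which we denote by $P_f(\lambda)$.

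This is a non-decreasing, right-continuous step function of $\lambda$, equal to $P_*$ for large $\lambda$. Write $P(\lambda)=P_h(\lambda)$. Run the process while $\lambda$ increases from $0$. An edge adjoined at time $\lambda$ removes one block and raises $h$ by at most $\lambda$. Hence
\begin{equation}\label{e:integral}
h(P_*)-h(P_0)\leq\int_0^\infty\bigl(|P(\lambda)|-|P_*|\bigr)\,d\lambda.
\end{equation}

\begin{lem}\label{l:measure}
For each $a\in A$, the set of $\lambda\geq0$ with $aP(\lambda)\neq P(\lambda)$ has measure at most $1$.
\end{lem}
\begin{proof}
Put $P'(\lambda)=P_{h_a}(\lambda)$. By Lem.~\ref{l:entropy}, both $P(\lambda)$ and $aP(\lambda)$ are $(h_a,\lambda)$-closed, so both lie above $P'(\lambda)$. They have the same number of blocks. Thus $P'(\lambda)=P(\lambda)$ implies $aP(\lambda)=P(\lambda)$, and it is enough to bound the measure of
\[\Lambda=\{\lambda:P'(\lambda)\neq P(\lambda)\}.\]
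The function $g(\lambda)=(h_a-h)(P'(\lambda))$ is non-decreasing, with values in $[0,1]$.

Let $\lambda\in\Lambda$. Then $P'(\lambda)$ is not $(h,\lambda)$-closed, so there is an $e\in O$ with $e\not\leq P'(\lambda)$ and $h(e\mid P'(\lambda))\leq\lambda$. Let $\lambda^+>\lambda$ be least such that $e\leq P'(\lambda^+)$. For $\lambda\leq\nu<\lambda^+$ we have
\[h_a(e\mid P'(\nu))>\nu,\qquad h(e\mid P'(\nu))\leq\lambda.\]
Therefore
\[g(\lambda^+)\geq(h_a-h)(P'(\nu)\vee e)\geq g(\lambda)+\nu-\lambda.\]
Letting $\nu\to\lambda^+$, we obtain $g(\lambda^+)-g(\lambda)\geq\lambda^+-\lambda$.

The set $\Lambda$ is a finite union of intervals closed on the left, and each $\lambda^+$ is one of the finitely many jumps of $P'$. Working from the left, we can cover $\Lambda$ by finitely many disjoint intervals $[\lambda,\lambda^+)$. Their total length is at most the total increase of $g$.
\end{proof}

\begin{lem}\label{l:orbit}
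Suppose that $h(e_0\mid P_0)\leq\lambda_0$ for some $e_0\in O$. Then
\[h(P_*)-h(P_0)\leq\bigl(|P_0|-|P_*|\bigr)\bigl(\lambda_0+2+\tfrac32\log_2r\bigr).\]
\end{lem}
\begin{proof}
Put $d=|P_0|-|P_*|$, and regard the blocks of $P_0$ as vertices. The initial vertices of the edges in $O$ form one $G$-orbit $I$, and their terminal vertices form one $G$-orbit $J$; possibly $I=J$. No edge of $O$ is a loop, so $d\geq\frac12|I\cup J|$.

Let $I(\lambda)$ and $J(\lambda)$ be the sets of initial and terminal vertices of the edges $e\in O$ with $e\leq P(\lambda)$. They increase with $\lambda$. After reversing all edges if necessary, we may assume that $I(\lambda)=I$ implies $J(\lambda)=J$.

By Prop.~\ref{p:transitive}, there is a set of at most $\frac32\log_2r$ elements of $A$ generating a group $G_1$ that is transitive on $I$. Call $\lambda$ \emph{good} if $\lambda\geq\lambda_0$ and $P(\lambda)$ is $G_1$-invariant. By Lem.~\ref{l:measure}, the other values of $\lambda$ have measure at most $\lambda_0+\frac32\log_2r$. They contribute at most $d(\lambda_0+\frac32\log_2r)$ to \eqref{e:integral}.

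Let $\lambda$ be good. Then $e_0\leq P(\lambda)$, so $I(\lambda)$ is non-empty and $G_1$-invariant. Thus $I(\lambda)=I$ and $J(\lambda)=J$. Let $n(\lambda)$ be the number of blocks into which $P(\lambda)$ divides $I\cup J$. Each of these blocks meets $I$ and contains at least two vertices. So $G_1$ permutes them transitively, and $n(\lambda)\leq d$. By transitivity, $n(\lambda')\leq\frac12n(\lambda)$ whenever $\lambda<\lambda'$ are good and $P(\lambda)\neq P(\lambda')$.

Finally, a partition $P\neq P_*$ can equal $P(\lambda)$, with $\lambda\geq\lambda_0$, only on an interval of length at most $1$. Otherwise Lem.~\ref{l:measure} would make $P$ invariant under every $a\in A$, and then $e_0\leq P$ would force $P=P_*$. The integrand in \eqref{e:integral} is at most $n(\lambda)$, so the good values of $\lambda$ contribute at most $d(1+\frac12+\frac14+\cdots)=2d$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:subgroup}]
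Start with the partition $P$ of $\Omega$ into singletons. As long as some edge $e\not\leq P$ has $h(e\mid P)\leq\lambda_0$, replace $P$ by its join with the orbit of $e$. The final partition $P$ is $G$-invariant, and Lem.~\ref{l:orbit} gives
\[h(P)\leq(r-1)\bigl(\lambda_0+2+\tfrac32\log_2r\bigr).\]
Let $S=G_P$. Since $\Ent(XS)\leq\log_C9^r+h(P)$, some coset of $S$ contains at least $9^{-r}C^{-h(P)}|A|$ elements of $A$. The set $A^2\cap S$ is at least as large, and Lem.~\ref{l:growth} gives the bound on $[A:S]$.

By Lem.~\ref{l:triangular}(c), the centralizer of a non-central chief factor of $S$ is $G_{P\vee e}$ for some edge $e\not\leq P$. We have $\Ent(XG_{P\vee e}\mid XS)=h(e\mid P)>\lambda_0$. So, for some $x\in A$, the set $A\cap xS$ meets more than $C^{\lambda_0}$ left cosets of $G_{P\vee e}$. The same is then true of $x^{-1}A\cap S\subseteq A^2\cap S$.
\end{proof}

\section{The proof}\label{s:proof}

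Suppose that conclusion (a) of Thm.~\ref{t:main} or Thm.~\ref{t:general} fails. Replacing $A$ by $A_1$, we may assume that $A$ is symmetric, with tripling at most $C$. We must prove conclusion (b) for such sets.

\begin{lem}\label{l:finite}
In both theorems it suffices to do this for finite fields $K$.
\end{lem}
\begin{proof}
The entries of the elements of $A$ generate a finitely generated integral domain. Any finite set of its non-zero elements survives in some finite quotient field: invert their product and take a maximal ideal. So there are homomorphisms $\phi_1,\phi_2,\dots$ to finite fields such that each non-zero element is killed by only finitely many. For large $i$, the set $\phi_i(A)$ has tripling at most $C$. Let $H^{(i)}\leq S^{(i)}$ be the subgroups given for it by conclusion (b).

Fix a non-principal ultrafilter on the indices. Let $H$ be the set of $g\in\langle A\rangle$ with $\phi_i(g)\in H^{(i)}$ for almost all $i$, and define $S$ likewise. These are normal subgroups, and $[A:S]$ obeys the same bound as the numbers $[\phi_i(A):S^{(i)}]$.

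Two matrices that agree under infinitely many $\phi_i$ are equal. As $A^4$ is finite, this gives $H\subseteq A^4$. Similarly, one element $g\in A^3$ satisfies $\phi_i(g)H^{(i)}\subseteq\phi_i(A^3)$ for almost all $i$, and then $gH\subseteq A^3$. The bound on the nilpotency class passes to $S/H$. If the groups $H^{(i)}$ satisfy the identity $(x-1)^r=0$, then so does $H$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main}]
Let $K$ be finite, of characteristic $p$. Take $S$ from Prop.~\ref{p:subgroup} with $\lambda_0=18000$, and put $U_R=\gamma_\infty(S)$. Since $9^r\leq C^{4r}$,
\[[A:S]\leq C^{\frac32r\log_2r+20000r}.\]
By Prop.~\ref{p:capture}, $A^4$ contains $U_R$ and $A^3$ contains a coset of it. The group $U_R$ is normal in $\langle A\rangle$. It is a $p$-group by Lem.~\ref{l:triangular}, hence unipotent. Finally, $S/U_R$ is the direct product of an abelian group and a quotient of a unipotent subgroup of $\GL_r(K)$, so its class is at most $\max(1,r-1)$.
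\end{proof}

\section{Theorem~\ref{t:general}}\label{s:general}

Let $K$ be finite, of characteristic $p$. Let $A\subseteq\GL_r(K)$ be symmetric, with tripling at most $C$, and put $G=\langle A\rangle$. We quote three results.
\begin{itemize}
\item \cite[Thm.~1.2]{EMPS}: there are $H\unlhd\Gamma\unlhd G$ and $k=O_r(1)$ such that $[A:\Gamma]\leq C^{O_r(1)}$, $\Gamma/H$ is nilpotent and $H\subseteq A^k$. Moreover, $H$ has a normal subgroup of $p$-power index which, modulo a solvable normal subgroup, is a direct product of simple groups of Lie type.
\item \cite[Cor.~5]{NP}: a finite group with an irreducible character of degree $d\geq2$ has a proper subgroup of index $O(d^2)$.
\item \cite{BCP}: a primitive permutation group of degree $n$ with no alternating section of degree greater than $m$ has order at most $n^{O_m(1)}$.
\end{itemize}

For a prime $\ell\neq p$, every $\ell$-subgroup of $\GL_r(K)$ is monomial over $\Kbar$, and so is generated by $O_r(1)$ elements. It follows that the alternating sections of $\Gamma$ have degree $O_r(1)$. Also, the order of a non-abelian finite simple group is divisible by at least two of $2,3,5$. So the direct product above has $O_r(1)$ factors, and $\Gamma$ has $O_r(1)$ non-abelian composition factors.

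\begin{proof}[Proof of Thm.~\ref{t:general}]
Put $M=C^{k+1}$ and $Q=MC^9$. Every subgroup $S\leq\Gamma$ has $\gamma_\infty(S)\leq H$, and so
\begin{equation}\label{e:dense}
|A\gamma_\infty(S)|\leq M|A|.
\end{equation}
We shall shrink $\Gamma$ until Prop.~\ref{p:quasi} applies. The numbers $M$ and $Q$ stay fixed.

{\bf 1. The perfect part.} Let $P$ be the last term of the derived series of $\Gamma$. Suppose that $P$ has a non-trivial irreducible character of degree less than $Q$. By the second and third results above, $P$ has a simple quotient $L$ of order at most $Q^{O_r(1)}$, necessarily non-abelian.

Let $P_*$ be the intersection of the kernels of all surjections $P\to L$. Then $P_*\unlhd G$, and $P/P_*\cong L^t$ with $t=O_r(1)$. Since $L$ is generated by two elements, the normal subgroup $C_\Gamma(P/P_*)$ of $G$ has index at most
\[|\Aut(L^t)|\leq t!\,|L|^{2t}\leq C^{O_r(1)}\]
in $\Gamma$. It meets $P$ in $P_*$, so it has fewer non-abelian composition factors. Replace $\Gamma$ by it. After $O_r(1)$ such steps, every non-trivial irreducible character of $P$ has degree at least $Q$.

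{\bf 2. A triangular section.} Let bars denote images modulo $P$. A minimal subgroup $F$ with $FP=\Gamma$ is solvable, because $F\cap P\leq\Phi(F)$; see \cite[\S8]{GH}. By Lem.~\ref{l:malcev}, $F$ has a normal subgroup $U_0\rtimes T$ of index at most $9^r$, where $U_0=O_p(F)$ and $T$ is diagonalizable over $\Kbar$. Put $\overline U=O_p(\overline\Gamma)$. Then $|\overline U:\overline U_0|\leq9^r$.

Let $m=(9^r)!$. Let $\overline S_0$ be generated by $\overline U$ and the $m$th powers in $\overline\Gamma$, and let $S_0$ be its preimage in $\Gamma$. Then $S_0\unlhd G$, and $\overline S_0=\overline U\,\overline{T'}$ for some $T'\leq T$ containing the $m$th powers in $T$. So $\overline S_0$ is triangular and $|\Gamma:S_0|\leq9^rm^r$.

Let $\mathcal N$ be the set of centralizers in $S_0$ of the chief factors of $\overline S_0$. It is invariant under conjugation by $G$, and $|\mathcal N|=O_r(1)$. Indeed, the factors above $\overline U$ are central, and there are $O_r(1)$ factors between $\overline U_0$ and $\overline U$. Those below $\overline U_0$ are centralized by $\overline U$ and are chief factors of $U_0T'$, so Lem.~\ref{l:triangular}(c) applies to them.

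{\bf 3. Small roots.} Start with $S=S_0$. Suppose that some $N\in\mathcal N$ does not contain $S$, and that $A^2\cap S$ meets fewer than $Q^2$ cosets of $N$. Then $[A:S\cap N]\leq Q^2[A:S]$.

Every conjugate of $N$ has the form $gNg^{-1}$ with $g\in A^{j}$, where $j=|\mathcal N|$. By Lem.~\ref{l:growth},
\[[A:S\cap gNg^{-1}]=[Ag:S\cap N]\leq C^{j+1}Q^2[A:S].\]
Replace $S$ by its intersection with all the conjugates of $N$. As $[A:X\cap Y]\leq[A:X][A:Y]$ for any subgroups $X,Y$, we still have $S\unlhd G$ and $[A:S]\leq C^{O_r(1)}$.

The process stops after at most $j$ steps. At that point, on each chief factor of $\overline S_0$, either $S$ acts trivially or $A^2\cap S$ induces at least $Q^2$ scalars. So the image of $A^2\cap S$ is $Q^2$-ample in $\overline S$.

{\bf 4. Conclusion.} Put $H_2=S$ and $H_1=\gamma_\infty(S)$. Then $P\leq H_1$ and $H_1/P=\gamma_\infty(\overline S)$. Let $\sigma$ be a non-trivial irreducible character of $H_1$. If $P$ is not in its kernel, then $\sigma(1)\geq Q$. Otherwise $\sigma(1)^2o(\sigma)\geq Q^2$ by Lem.~\ref{l:characters}. In both cases $\sigma(1)o(\sigma)\geq MC^9$.

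By \eqref{e:dense} and Prop.~\ref{p:quasi}, $A^4$ contains $H_1$ and $A^3$ contains a coset of it. The class of $H_2/H_1$ is bounded as in the proof of Thm.~\ref{t:main}. Lem.~\ref{l:finite} extends the result to all fields.
\end{proof}

\section{Theorem~\ref{t:sharp}}\label{s:sharp}

\subsection{The exponent}

Let $W\leq\Sym(n)$ be generated by a set $\Sigma$ of involutions. Call $f:\{1,\dots,n\}\to\Z_{\geq0}$ a \emph{height function} if it vanishes somewhere on each orbit of $W$ and
\[\sum_i\max\bigl(f(wi)-f(i),0\bigr)\leq1\qquad\text{for all }w\in\Sigma.\]

\begin{lem}\label{l:height}
Let $f$ be a height function, let $k\geq1$ and let $\theta<\sum_if(i)$. Then there are $C$, $p$ and $A$ as in Thm.~\ref{t:sharp}(a), except that $\langle A\rangle$ need not be solvable. It is solvable if $W$ is.
\end{lem}
\begin{proof}
Let $m$ be a large integer, and let $p\equiv1\pmod{m^{\max f}}$ be a prime that is large in terms of $m$, $k$, $n$ and $f$. We work in the affine group of $V=(\Z/p\Z)^n$, which lies in $\GL_{n+1}(\Z/p\Z)$.

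Let $T$ be the group of diagonal matrices whose $i$th entry has order dividing $m^{f(i)}$. Let $Y$ consist of the identity, the permutation matrices of the elements of $\Sigma$, and the translations by $\pm e_i$ for those basis vectors $e_i$ with $f(i)=0$. Put $A=T\cup Y$.

These translations commute with $T$, and $|T:T\cap wTw^{-1}|\leq m$ for $w\in\Sigma$. So $|TyT|\leq m|T|$ for all $y\in Y$. Since
\[A_3\subseteq TYT\cup TY^2\cup YTY\cup Y^2T\cup Y^3,\]
we have $|A_3|<C|A|$ with $C=c_nm$, where $c_n$ depends only on $n$. The group $\langle A\rangle$ is the semidirect product of $V$ with a monomial group of order prime to $p$. It is solvable if $W$ is.

Let $H\leq S$ be as in Thm.~\ref{t:sharp}(a). We have $|H|\leq|A|^k<p$, so $H\cap V=1$. Then $H$ centralizes $V$, and hence $H=1$. Thus $S$ is nilpotent, and so is $SV$, by Fitting's theorem. The $p'$-elements of $SV$ centralize $V$ and are therefore trivial. It follows that $S\leq V$, and
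\[[A:S]\geq|T|=m^{\sum_if(i)}>C^\theta\]
once $m$ is large enough.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:sharp}(a)]
For the non-solvable case, take $\Sigma$ to be the set of adjacent transpositions, and $f(i)=i-1$.

For the solvable case, we construct a transitive group $W_s$ on a set $\Omega_s$ of size $4^s$, with a height function $f_s$ of maximum $3s$. The construction is modelled on the Gray code. Let $\Omega_0$ be a single point.

Given $\Omega_s$, choose $y\in\Omega_s$ with $f_s(y)=3s$, and put $\Omega_{s+1}=\Omega_s\times\{0,1,2,3\}$. Let the old generators act on the first coordinate. Add three new ones, the transpositions of $(y,i-1)$ and $(y,i)$ for $i=1,2,3$. The resulting group $W_{s+1}$ is transitive, and it is solvable because it lies in $\Sym(4)\wr W_s$. Define
\[f_{s+1}(x,0)=f_s(x),\qquad f_{s+1}(x,i)=3s+i\quad(i=1,2,3).\]
This is a height function, and $\sum f_{s+1}=\sum f_s+(9s+6)4^s$. Hence
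\[\sum f_s=(3s-2)4^s+2.\]

Now write $n=\sum_{s=0}^td_s4^s$ in base $4$, with $t=\lfloor\log_4n\rfloor$. Take the disjoint union of $d_s$ copies of each $\Omega_s$, with separate generators for each copy. The sum of the heights is at least
\[\sum_sd_s4^s(3s-2)\geq(3t-2)n-9\cdot4^t\sum_{u\geq1}\frac{u}{4^u}\geq(3t-6)n\geq\tfrac32n\log_2n-9n.\]
Apply Lem.~\ref{l:height}.
\end{proof}

\subsection{The word length}

\begin{proof}[Proof of Thm.~\ref{t:sharp}(b)]
Let $p$ be a large prime. We work in the group of maps $x\mapsto sx+b$ of $\Z/p\Z$, with translation subgroup $V$. Choose a random set $Y\subseteq\Z/p\Z$ by including each point other than $1$ independently with probability $\frac12$. Let $A$ consist of the maps $a$ whose slope is a non-square and which satisfy
\[a(0),\,a^{-1}(0)\in Y,\qquad a(1),\,a^{-1}(1)\notin Y.\]
For all but $O(p)$ maps, these four points are distinct and different from $1$. So the expected size of $A$ is $p^2/32-O(p)$. Fix $Y$ with $|A|\geq p^2/40$. Then $A=A^{-1}$ and $|A_3|<p^2\leq40|A|$.

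No element of $A_2$ sends $0$ to $1$. For elements of $A$ this is because $1\notin Y$. For a product $a^{-1}b$ with $a,b\in A$, it is because $b(0)\in Y$ and $a(1)\notin Y$. Every coset of $V$ contains a map sending $0$ to $1$, so $A_2$ contains no coset of $V$. A product of three elements of $A$ has non-square slope, so $A_3\cap V=A_2\cap V\neq V$.

If $A$ meets at most $40^\theta$ left cosets of $S$, then $|S|>p$ for large $p$, and so $S$ properly contains $V$. Then $[V,S]=V$. If $S/H$ is nilpotent, it follows that $H\geq V$, and the result follows.
\end{proof}

\end{document}
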